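# STOCHASTIC INTEGRALS AS STIELTJES INTEGRALS: THE EXACT BORDERLINE FOR SEMIMARTINGALES

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two arbitrary real semimartingales $X$ and $Y$, the left-point Riemann sums of $\int X\,dY$ are studied path by path and over all partitions. A necessary and sufficient condition for these sums to stay bounded is found, and under it their upper and lower limits are computed. Each limit differs from the Itô integral by an explicit function of the brackets. This decides, for every pair of semimartingales, whether the Itô integral is a Stieltjes integral. It also identifies the semimartingale trading strategies and returns admitted by the real analysis model of stock prices. For Lévy processes the test is an iterated logarithm condition on truncated variances.

## 1 Introduction and discussion

Continuous-time finance expresses portfolio gains, and the relation between a price and its return, by stochastic integrals. These are not defined for one observed trajectory. Norvaiša (2000) proposed to use instead limits of sums and products that do not depend on the partitions chosen. He showed that this works when the $p$-variation index is less than 2, and regarded the value 2 as the place where classical calculus must give way to stochastic calculus. However, every semimartingale has index at most 2, and both kinds of behaviour occur at 2. This paper locates the borderline exactly.

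*1.1. Gains, prices and returns.* Let $X,Y$ be real càdlàg semimartingales on $[0,T]$, under the usual conditions. For a partition $\kappa=\{0=t_0<\dots<t_n=T\}$ with mesh $|\kappa|$, put
$$S(\kappa)=\sum_iX_{t_{i-1}}(Y_{t_i}-Y_{t_{i-1}}).$$
This is the gain from holding $X$ shares of a stock with price $Y$ when the holding is revised at the dates in $\kappa$. Let $I_t=\int_0^tX_-\,dY$ be the Itô integral, and let
$$A(s,t)=I_t-I_s-X_s(Y_t-Y_s),\qquad\text{so that}\qquad I_T-S(\kappa)=\sum_iA(t_{i-1},t_i).\tag{1.1}$$

In Norvaiša's model, a path $X$ is a *trading strategy* for a price path $Y$ if the gains on each $[0,t]$ have one limit along all sufficiently fine nested sequences of partitions (his Definition 3.1). A price $P$ and a return $R$ form an *evolutionary system* if, outside a single null set, the products of $1+R_{t_i}-R_{t_{i-1}}$ recover $P$ and the sums of $P_{t_i}/P_{t_{i-1}}-1$ recover $R$, along every nested sequence with dense union (his Definition 2.9).

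*1.2. Stochastic and classical calculi.* The theorems of Young (1936, 1938) give convergence of $S(\kappa)$ under separate variation conditions on $X$ and $Y$. Such conditions can be checked using the results of Bretagnolle (1972) and Lépingle (1976), but they are only sufficient. Dudley and Norvaiša (1999) characterized the real functions having a nonzero product integral by their local 2-variation. Föllmer (1981) and Bichteler (1981) obtained pathwise integrals by restricting the partitions. Chevyrev and Friz (2019) and Friz and Zorin-Kranich (2023) bounded $\sup_\kappa\sum|A(t_{i-1},t_i)|^r$ for $r>1$. Our problem is the excluded endpoint $r=1$.

The closest exact results concern a single homogeneous process. Taylor (1972) found the exact variation of Brownian motion. Lewko and Lewko (2015), sharpening Qian (1998), proved that the 2-variation of $n$ steps of a standardized random walk is asymptotic to $2n\log\log n$. The iterated logarithm below has the same origin. We are not aware of a published necessary and sufficient condition for a general pair of semimartingales.

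*1.3. The result.* For a nonnegative definite matrix $\Sigma=\begin{pmatrix}a&c\\c&b\end{pmatrix}$ let $m(\Sigma)=\sqrt{ab}$, and write $c=m(\Sigma)\cos\varphi$ with $0\le\varphi\le\pi$. Define
$$\gamma(\Sigma)=\Big(\int_0^\infty\frac{dq}{aq^2+2cq+b}\Big)^{-1}=m(\Sigma)\,\frac{\sin\varphi}{\varphi}.\tag{1.2}$$

**Definition 1.1.** For an open time interval $J$, let $\gamma(J)$ be given by (1.2), where $a,b,c$ are the increments of $[X],[Y],[X,Y]$ over $J$. Jumps at the endpoints are not counted. Let $\Gamma_N(J)$ be the infimum of $\sum\gamma(J')$ over all ways of cutting $J$, by deleting points, into at most $N$ open intervals $J'$. Put
$$\Lambda(J)=\sup_{N\ge3}\Gamma_N(J)\log\log N,\qquad K(X,Y)=\inf_\lambda\,\sup_{\kappa\supset\lambda}\sum_i\Lambda\big((t_{i-1},t_i)\big),$$
where $\lambda$ and $\kappa$ are partitions of $[0,T]$.

**Theorem 1.2.** *Let $X$ and $Y$ be semimartingales. The following holds for almost every sample path. The sums $S(\kappa)$ stay bounded as $|\kappa|\to0$ if and only if $K(X,Y)+K(X,-Y)<\infty$. In that case*
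$$\liminf_{|\kappa|\to0}S(\kappa)=I_T-K(X,Y),\qquad\limsup_{|\kappa|\to0}S(\kappa)=I_T+K(X,-Y).\tag{1.3}$$
*The same is true for limits under refinement of partitions.*

No moment, independence or Markov assumption is made. As an illustration, let $X$ be a Brownian motion and $Y$ a Lévy process with Lévy measure $\nu$ and no Gaussian part. By Proposition 3.4, $\int X\,dY$ is a Riemann–Stieltjes integral exactly when
$$\int_{|y|\le\delta}y^2\,\nu(dy)=o\big((\log\log1/\delta)^{-2}\big),\qquad\delta\downarrow0.$$

*1.4. The method.* Suppose the brackets on an interval look the same at $n$ consecutive scales. Then a partition has about $n$ chances at each point to catch a deviation of $A$ of probability $1/n$, and such a deviation has size $\gamma\log n$. The difficulty is that the brackets may react to the deviations.

We show that the brackets, and any other superadditive interval function, are nearly proportional to a fixed clock on all but a few intervals. In the upper estimate, this lets the beginning of an interval predict the rest of it. In the lower estimate, it is applied to the variation of $A$ itself.

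The borrowed tools are three adjacent dyadic lattices (see Lerner and Nazarov, 2019), an exponential inequality of Delyon (2009), the Cameron–Martin treatment of quadratic functionals by a Riccati equation, and Cramér's change of measure. Standard semimartingale theory is used as in Jacod and Shiryaev (2003).

## 2 Upper and lower limits of the gain

*2.1. Reductions.* The functions $m$ and $\gamma$ are homogeneous and superadditive, hence monotone, on nonnegative definite matrices. For $\gamma$ this is Minkowski's inequality with exponent $-1$. If $\gamma^-$ denotes $\gamma$ with $c$ replaced by $-c$, then
$$\gamma\le m\le\tfrac12\operatorname{tr}\Sigma,\qquad m\le\tfrac\pi2(\gamma+\gamma^-).\tag{2.1}$$
When $\Sigma$ is the Gram matrix of vectors $x,y$, (1.2) shows that replacing $x$ by $x+v$ changes $\gamma$ and $m$ by at most $2|v||y|$. Taking square roots of matrices, we get
$$|\gamma(\Sigma)-\gamma(\Sigma')|+|m(\Sigma)-m(\Sigma')|\le C(\|\Sigma\|+\|\Sigma'\|)^{1/2}\|\Sigma-\Sigma'\|^{1/2}.\tag{2.2}$$

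For $s\le z\le t$,
$$A(s,t)=A(s,z)+A(z,t)+(X_z-X_s)(Y_t-Y_z).\tag{2.3}$$
Also, $A(s,t)\to0$ when $(s,t]$ shrinks to a fixed point which it contains. Define
$$D(X,Y)=\lim_{\delta\downarrow0}\,\sup\sum_iA(s_i,t_i)^+,$$
the supremum being over finite families of nonoverlapping intervals of length at most $\delta$.

**Lemma 2.1.** (a) *Almost surely $\liminf S(\kappa)=I_T-D(X,Y)$, both as $|\kappa|\to0$ and under refinement.*

(b) *Adding adapted càdlàg processes of finite variation to $X$ and $Y$ changes neither $D$ nor $K$.*

*Proof.* (a) Inserting a fixed point into $\kappa$ changes $S(\kappa)$ by the last term of (2.3), which tends to 0 with the mesh. So the two lower limits agree.

Along a subsequence of the dyadic partitions, the sums over $[0,t]$ converge to $I_t$ uniformly in $t$, almost surely. On this event every subinterval has arbitrarily fine partitions with $\sum A$ arbitrarily close to 0. Any family of intervals on which $A>0$ can be completed by such partitions. Now (a) follows from (1.1).

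(b) The function $A$ is bilinear in $(X,Y)$. If $Y$ has finite variation, $A(s,t)=\int_{(s,t]}(X_{r-}-X_s)\,dY_r$. If $X$ has finite variation, $A(s,t)=\int_{(s,t]}(Y_t-Y_r)\,dX_r$. In both cases $\sum|A|\to0$ by dominated convergence. This settles $D$.

Since $K$ is symmetric, it suffices to add a finite variation process $F$ to $X$. Mark the new quantities by primes. After deleting the $N$ largest jumps of $F$ in $J$, the squares of the others sum to at most $\operatorname{Var}(F;J)^2/N$. Hence
$$\Gamma'_{2N}(J)\le\Gamma_N(J)+2N^{-1/2}e(J),\qquad e(J)=\operatorname{Var}(F;J)\,[Y](J)^{1/2}.$$
So for each $\eta>0$,
$$\Lambda'(J)\le(1+\eta)\Lambda(J)+C_\eta\big(\gamma(J)+e(J)\big).$$
The sums of $e(J)$ over a partition tend to 0 under refinement. If $K<\infty$, then $\Gamma_N((0,T))\to0$, and by superadditivity the sums of $\gamma(J)$ tend to 0 as well. Thus $K'\le K$, and the reverse inequality follows in the same way. $\square$

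*2.2. Windows.* By Lemma 2.1(b) and stopping, we may assume that $M=(X,Y)$ is a square integrable martingale with $M_0=0$. We keep $M$ constant after $T$. A tilde denotes a compensator. Introduce the strictly increasing clock
$$\Theta_t=1+t+\operatorname{tr}[M]_t+\operatorname{tr}\langle M\rangle_t,\qquad\Theta_{0-}=0,\qquad\tau_\alpha=\inf\{t:\Theta_t\ge\alpha\}.$$

A *window of generation* $k$ is an interval $W=[\alpha,\beta)=[i2^{-k},(i+3)2^{-k})$, $i\in\mathbb Z$. Its halves are windows of generation $k+1$, and each window is a half of exactly one window. So windows have ancestors and descendants. Each generation splits into three families of disjoint windows.

Fix an integer $\Theta^*$ and a large $k_0$. We consider only the windows of generation $k_0$ contained in $[0,\Theta^*]$ and their descendants. It suffices to prove Theorem 1.2 on the event $\{\Theta_T\le\Theta^*-1\}$.

The *span* of $W$ is $[\tau_\alpha,\tau_\beta)=\{t:\Theta_t\in W\}$. For a process $F$, let $F(W)$ be its increment over $(\tau_\alpha,\tau_\beta)$. Thus $\Theta(W)\le|W|$. We use the following functions of a window:

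- $\gamma(W)=\gamma([M](W))$ and $m(W)=m([M](W))$;
- $\gamma_n(W)$, the sum of $\gamma$ over the $2^n$ descendants of $W$ at depth $n$;
- $w(W)$, the supremum of $\sum A(s_i,t_i)^+$ over nonoverlapping closed intervals in the span.

These functions, and $[X](W)$, $[Y](W)$, $[X+Y](W)$, are $\mathcal F_{\tau_\beta}$-measurable. They are *superadditive*: the value on $W$ is at least the sum of the values on its halves.

With generation $k$ we associate the numbers
$$h=3\cdot2^{-k},\qquad\ell=\log k,\qquad\varepsilon=\ell^{-4p},\qquad L=\text{the largest power of 2 not exceeding }\ell^p.$$
The letter $B$ stands for powers of $\ell$ whose exponents do not depend on $p$. Finitely many such powers occur. We fix $p$, and then $k_0$, so large that every term $O(BL^{-1/2})$ below is at most $\ell^{-3}$.

When working with one window we use *its units*. That is, $M$ is divided by $\sqrt h$, while $\Theta$, $A$, brackets and lengths of windows are divided by $h$. In these units:

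- $Q^r$ is $[M]$ with the jumps of $M$ of norm greater than $r$ deleted;
- $G=\sum|\Delta M|1\{|\Delta M|>\varepsilon\}$;
- $M'=(X',Y')$ is $M$ minus the compensated sum of its jumps of norm greater than $\varepsilon$, so that $|\Delta M'|\le2\varepsilon$;
- $V=\frac13[M]+\frac23\widetilde Q^{\,1/\sqrt\varepsilon}+\varepsilon\Theta\,\mathrm{Id}$.

In the original units the increments of $V$ decrease as $k$ increases, because $\varepsilon$ and $h/\varepsilon$ do.

The *cells* $C_1,\dots,C_L$ of $W$ are its descendants of length $1/L$, from left to right. Let $[\sigma_{i-1},\sigma_i)$ be the span of $C_i$, and put $\Sigma_i=L\,[M](C_i)$. Then $\operatorname{tr}\Sigma_i\le1$. For a superadditive $g$ with values in $[0,\infty]$, put $\hat g(W)=(1+g(W)/|W|)^{-1}$.

**Definition 2.2.** A window $W$ is *regular* if, in its units:

1. no gap $(\Theta_{t-},\Theta_t)$ longer than $\varepsilon^2$ has an endpoint in the closure of $W$;
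2. $\widetilde G(W)\le\varepsilon^2$;
3. $Q^\varepsilon-\widetilde Q^\varepsilon$ oscillates by at most $\varepsilon$ on the span;
4. $|\hat g(W')-\hat g(W)|\le L^{-4}$ for all descendants $W'$ of length at least $L^{-4}$, where $g$ is any of $[X]$, $[Y]$, $[X+Y]$, $w$, or $\gamma_n$ with $n\le k^2$ a power of 2.

**Lemma 2.3.** (a) $\mathbb E\sum_{W\text{ irregular}}h\varepsilon^5<\infty$.

(b) *Let $W$ be regular, and use its units. Then $\Sigma_i=[M](W)+O(\varepsilon)$ for all $i$. For $s<t$ in the span, the increments of $[M]$, $V$ and $\langle M'\rangle$ over $(s,t]$ all equal $(\Theta_t-\Theta_s)\Sigma_i+O(\varepsilon)$. The variation of $M-M'$ on the interior of the span is at most $\varepsilon^2$.*

*Proof.* (a) We use the original units. The numbers $h\varepsilon^2$ decrease geometrically in $k$.

A gap of length $g$ violates condition 1 for at most eight windows of each generation, and only when $h\varepsilon^2<g$. The sum of $h\varepsilon^2$ over these windows is at most $16\min(g,1)$. This is summable over the gaps, with a nonrandom bound.

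If condition 2 fails, then $h\varepsilon^3\le\varepsilon\sqrt h\,\widetilde G(W)$. The sum of the right sides over all windows has expectation at most
$$3\,\mathbb E\sum_t|\Delta M_t|\sum_k\varepsilon\sqrt h\;1\{\varepsilon\sqrt h<|\Delta M_t|\}\le C\,\mathbb E\operatorname{tr}[M]_T.$$

By Doob's inequality, the expected sum of $h$ over the windows violating condition 3 is at most
$$C\,\mathbb E\sum_t|\Delta M_t|^4\sum_k(\varepsilon^2h)^{-1}1\{|\Delta M_t|^2\le\varepsilon^2h\}\le C\,\mathbb E\operatorname{tr}[M]_T.$$

For condition 4, superadditivity and convexity show that $\hat g(W)$ is at most the mean of $\hat g$ on the halves $W_1,W_2$. Therefore
$$\sum_{j=1,2}|W_j|\big(\hat g(W_j)-\hat g(W)\big)^2\le\sum_{j=1,2}|W_j|\hat g(W_j)^2-|W|\hat g(W)^2.$$
Let $d(W')$ be the difference between $\hat g$ on $W'$ and on its parent. Telescoping gives $\sum|W'|d(W')^2\le3\Theta^*$.

Put $\eta=L^{-4}$ and $r=\log_2(1/\eta)$. If condition 4 fails for $g$, some descendant $W'$ at a depth $j\le r$ has $|d(W')|>\eta/r$. Then
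$$h\varepsilon^4\le h\eta^3r^{-4}\le j^{-2}|W'|d(W')^2.$$
The pair $(W',j)$ determines $W$. So the sum of $h\varepsilon^4$ over such windows is at most $C\Theta^*$, for each $g$. The function $\gamma_n$ is involved only when $\log n\le2\ell$, and then $\varepsilon\le C(\log2n)^{-2}$. The extra factor $\varepsilon$ therefore allows summation over the powers $n$ of 2.

(b) Let $g$ be $[X]$, $[Y]$ or $[X+Y]$. Its densities $g(W')/|W'|$ lie in $[0,2]$. By condition 4 they equal $g(W)+O(\varepsilon)$ on the cells and on the descendants of length $L^{-4}$. The increment of $g$ over $(s,t]$ is at least the sum over those smallest descendants which lie in $[\Theta_s,\Theta_t]$. It is at most $g(W)$ minus the sum over those disjoint from that interval. This proves the claims about $[M]$.

By condition 1, $M$ has no jump larger than $\varepsilon$ in the interior of the span. So $[M]$ and $Q^\varepsilon$ have the same increments there, and the variation of $M-M'$ is at most $\widetilde G(W)$. It remains to apply conditions 2 and 3 together with two facts. The increments of $\widetilde Q^{\,1/\sqrt\varepsilon}-\widetilde Q^\varepsilon$ have norm at most $\varepsilon^{-1/2}\widetilde G(W)$. The process $\widetilde Q^\varepsilon-\langle M'\rangle$ is the bracket of the compensator of the deleted jumps, so its increments have norm at most $\widetilde G(W)^2$. $\square$

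One approximation rule will be used in both estimates. Let $\sigma<t$ lie in the span and let $\operatorname{tr}\Sigma\le1$. Let $F$ have nonnegative definite increments, with $\|F(\sigma,r]-(\Theta_r-\Theta_\sigma)\Sigma\|\le L^{-2}$ for $\sigma\le r\le t$. If $g=O(B)$, and $g$ oscillates by $O(BL^{-1/2})$ on the span of each cell, then
$$\int_\sigma^tg\,dF=\Sigma\int_\sigma^tg\,d\Theta+O(BL^{-1/2}).\tag{2.4}$$
To see this, replace $g$ by a constant on each of the $L$ spans.

*2.3. The upper estimate.*

**Proposition 2.4.** *There are random variables $r(W)\ge0$ with $\mathbb E\sum_Wr(W)<\infty$ such that, almost surely, for every window $W$ and all $s<t$ in its span with $\Theta_t-\Theta_s\ge h/3$,*
$$A(s,t)\le\Lambda((s,t))+C\ell^{2/3}m(V(s,t])+Ch/\ell+r(W).\tag{2.5}$$

We first prove an exponential inequality, following Delyon (2009). The units of $W$ are used.

**Lemma 2.5.** *Let $\sigma\in[\sigma_0,\sigma_L]$ be a stopping time, and let $H$ be predictable, locally bounded and $\mathbb R^2$-valued. Put $N_t=\int_\sigma^tH\cdot dM$ and $v_t=\int_\sigma^tH^\top dV\,H$. For $\mathcal F_\sigma$-measurable $y\ge0$,*
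$$\Pr\big(N_t-\tfrac12v_t\ge y\text{ for some }t\in[\sigma,\sigma_L)\mid\mathcal F_\sigma\big)\le2e^{-y}.\tag{2.6}$$
*If $1\le y\le10\ell$, then outside an event of conditional probability at most $C\ell e^{-y}$,*
$$|N_t|\le C\sqrt{y(v_t+\varepsilon^2)}\quad\text{for all }t\in[\sigma,\sigma_L)\text{ with }v_t\le\ell^2.\tag{2.7}$$

*Proof.* We have $e^{x-x^2/6}\le1+x+x^2/3$ for all real $x$. Indeed, the logarithm of the right side divided by the left side vanishes at 0 and has derivative $x^3/(9+9x+3x^2)$.

Call a jump large if $|\Delta M|^2>1/\varepsilon$. There is none in $(\sigma,\sigma_L)$. Let $F$ be the sum of $|\Delta N|$ over the large jumps and of $(\Delta N)^2/3$ over the others. The quotient of stochastic exponentials $\mathcal E(N+F)/\mathcal E(\widetilde F)$ is a nonnegative local martingale. Before $\sigma_L$ it is at least
$$\exp\big(N-\tfrac16[N]-\tfrac13[N]^c-\widetilde F\big).$$
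The large jumps contribute to $\widetilde F$ at most $\int|H|\sqrt\varepsilon\,d\Theta\le\frac12\int(\varepsilon|H|^2+1)\,d\Theta$. So the exponent is at least $N-\frac12v-\frac12$, and the maximal inequality gives (2.6).

For (2.7), apply (2.6) to $\pm2^jH$ with $|j|\le\ell$. Then choose $2^j$ within a factor 2 of $\sqrt{y/(v_t+\varepsilon^2)}$. $\square$

*Proof of Proposition 2.4.* We work in the units of $W$, except when summing over windows. We shall declare $W$ *exceptional* on certain events. On those events $r(W)$ is the supremum of $|A|$ over the span, and otherwise $r(W)=0$.

*Step 1. Rough bounds.* For $t\in[\sigma_i,\sigma_L)$ let $a_t,b_t$ be the diagonal entries of $V(\sigma_i,t]+\varepsilon\,\mathrm{Id}$. Apply (2.7) with $y=10\ell$ to $H=(1,0)$, $(0,1)$ and $(0,X_--X_{\sigma_i})$. Outside an event of probability at most $k^{-8}$, for all $i$ and $t$,
$$|X_t-X_{\sigma_i}|\le C\sqrt{\ell a_t},\qquad|Y_t-Y_{\sigma_i}|\le C\sqrt{\ell b_t},\qquad|A(\sigma_i,t)|\le C\ell\sqrt{a_tb_t}.\tag{2.8}$$
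Declare $W$ exceptional when (2.8) fails.

Apply (2.6) from $\sigma_0$, with $y^2$ in place of $y$, to $H=\pm(y,0)$, $\pm(0,y)$ and $\pm(0,X_--X_{\sigma_0})$. Together with (2.3), this shows that $\sup|A|$ exceeds $Cy^2$ with probability at most $Ce^{-y^2}$. Its second moment is therefore bounded. By the Cauchy–Schwarz inequality, failures of (2.8) contribute at most $C\Theta^*\sum k^{-4}$ to $\mathbb E\sum r(W)$.

When (2.8) holds, $\sup|A|\le C\ell$. So any further exceptional events need only satisfy
$$\sum_Wh\ell\,\Pr(W\text{ is exceptional})<\infty.\tag{2.9}$$
Also, under (2.8), on the span of one cell $X$ and $Y$ oscillate by at most $C\sqrt{\ell/L}$, and $|A|\le C\ell/L$.

*Step 2. A prediction.* Let $n_i$ be the largest power of two $n\le k^2$ with $L\gamma_n(C_i)\ge\gamma(\Sigma_i)-\ell^{-2}$. If there is none, put $n_i=1$. We claim that, in the original units and with a nonrandom bound,
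$$\sum_W\sum_i\frac{|C_i|}{\ell^4n_i}<\infty.\tag{2.10}$$
The terms with $n_i>k^2/2$ are summable. For each other term put $n=2n_i$. Then
$$|C_i|\ell^{-2}<\gamma(C_i)-\gamma_n(C_i),\qquad\ell^{-2}\le4(\log n)^{-2}.$$
The sum of $\gamma-\gamma_n$ over all windows telescopes to at most $3\Theta^*n$. A window is a cell of at most one $W$. Summing $(\log n)^{-2}$ over the powers of 2 gives (2.10).

Let $\rho_i$ be the infimum of the times $t\ge\sigma_i$ at which one of the following occurs:

- $t>\sigma_i$ and $\Delta\Theta_t>L^{-2}$;
- $\|V(\sigma_i,t]-(\Theta_t-\Theta_{\sigma_i})\Sigma_i\|>L^{-2}$;
- $t=\sigma_j$ for some $j>i$ with $L\gamma_{n_i}(C_j)<L\gamma_{n_i}(C_i)-\ell^{-2}$;
- $t=\sigma_L$.

This is a stopping time. By Definition 2.2 and Lemma 2.3(b), $\rho_i<\sigma_L$ implies that $W$ is irregular.

*Step 3. After the prediction fails.* Apply (2.7) from $\rho_i$ with $y=\ell^{1/3}$ and $H=(0,X_--X_{\sigma_i})$. Declare $W$ exceptional if it fails for some $i$. This has probability at most $CL\ell e^{-\ell^{1/3}}\Pr(W\text{ irregular})$, so (2.9) holds by Lemma 2.3(a). On a nonexceptional window, (2.8) gives
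$$\Big|\int_{(\rho_i,t]}(X_--X_{\sigma_i})\,dY\Big|\le C\ell^{2/3}\sqrt{a_tb_t},\qquad\rho_i\le t<\sigma_L.\tag{2.11}$$

*Step 4. Before it fails.* Write $\sigma=\sigma_i$, $x=X-X_\sigma$ and $u=\Theta-\Theta_\sigma$. Let $a,b,c$ be the entries of $\Sigma_i+\ell^{-6}\mathrm{Id}$, and put $\chi(q)=aq^2+2cq+b$. For each multiple $U\in(0,2]$ of $\ell^{-3}$ let
$$\theta=\frac1U\int_0^{\ell^9}\frac{dq}{\chi(q)}.$$
The solution of $q'=-\theta\chi(q)$, $q(0)=\ell^9$, decreases to $q(U)=0$. Extend it by 0.

Since $\chi(q)\ge\ell^{-6}(1+q^2)$, the quantities $\theta,q,q',q''$ are $O(B)$ on $[0,U]$. By (1.2), (2.2) and the identity $aq=\frac12\chi'(q)-c$,
$$\frac1\theta\le U\gamma(\Sigma_i)+C\ell^{-3},\qquad a\int_0^Uq=\frac1{2\theta}\log\frac{\chi(\ell^9)}{\chi(0)}-cU\le\frac{C\log\ell}\theta+Um(\Sigma_i).\tag{2.12}$$

In Lemma 2.5 take $H=\theta x_-\,(q(u_-),1)$. Integration by parts gives
$$N_t=\theta A(\sigma,t)+\frac\theta2\Big(q(u_t)x_t^2-\int_\sigma^tx^2\,dq(u)-\int_\sigma^tq(u_-)\,d[X]\Big).$$
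Suppose that (2.8) holds, $t<\rho_i$ and $u_t\le U$. The jumps of $\Theta$ in $(\sigma,t]$ are at most $L^{-2}$, and those of $x$ are at most $1/L$. So (2.4) yields
$$v_t\le\theta^2\int_\sigma^tx^2\chi(q(u))\,d\Theta+O(BL^{-1/2})=-\theta\int_\sigma^tx^2\,dq(u)+O(BL^{-1/2}),$$
$$\int_\sigma^tq(u_-)\,d[X]\le3\int_\sigma^tq(u_-)\,dV_{11}\le3a\int_0^Uq+O(BL^{-1/2}).$$
Consequently
$$A(\sigma,t)\le\theta^{-1}\big(N_t-\tfrac12v_t\big)+\tfrac32a\int_0^Uq+C\ell^{-3}.$$

Declare $W$ exceptional if, for some $i$ and $U$, the process $N-\frac12v$ reaches $\log n_i+\sqrt\ell$ before $\sigma_L$. For a given $i$, this has conditional probability at most $C\ell^3e^{-\sqrt\ell}/n_i$ by (2.6). So (2.9) follows from (2.10). On a nonexceptional window, take the least $U\ge u_t$ and use (2.12) and $\log n_i\le2\ell$. We obtain
$$A(\sigma_i,t)\le u_t\gamma(\Sigma_i)\log n_i+C\sqrt\ell\,u_tm(\Sigma_i)+C/\ell,\qquad\sigma_i\le t<\rho_i.\tag{2.13}$$

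*Step 5. Conclusion.* Let $W$ be nonexceptional, and let $s,t$ be as in the statement. Choose $i$ with $s\in[\sigma_{i-1},\sigma_i)$. Then $\sigma_i\le t$. Put
$$\mu=m(V(s,t]+\varepsilon\,\mathrm{Id})\le m(V(s,t])+C\sqrt\varepsilon.$$
Use (2.3) and the bounds for one cell, and treat the jump at $\sigma_i$ by $[M]\le3V$ and (2.8). This gives
$$|A(s,t)-A(\sigma_i,t)|\le C\sqrt\ell\,\mu+C\ell/\sqrt L.$$
If $\sigma_i<\rho_i\le t$, the jump of $A(\sigma_i,\cdot)$ at $\rho_i$ is likewise at most $C\sqrt\ell\,\mu$. The part after $\rho_i$ is covered by (2.11).

It remains to bound the right side of (2.13) at times $t'\le t$ with $\sigma_i\le t'<\rho_i$. By (2.2), $u_{t'}m(\Sigma_i)\le\mu+C/L$. This suffices if $n_i\le\ell$.

Suppose that $n=n_i>\ell$. At least $Lu_{t'}-1$ cells $C_j$ with $j>i$ have $\sigma_j\le t'$. Each of them satisfies $L\gamma_n(C_j)\ge\gamma(\Sigma_i)-2\ell^{-2}$. Deleting fewer than $N=2^{n/2}$ points affects at most $N$ of their descendants at depth $n$, and each of these has $\gamma\le2^{-n}$. By superadditivity,
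$$\Gamma_N((s,t))\ge u_{t'}\gamma(\Sigma_i)-C\ell^{-2}.$$
Since $\log\log N\ge\log n-2$, we get $u_{t'}\gamma(\Sigma_i)\log n\le\Lambda((s,t))+2\mu+C/\ell$. This proves (2.5). $\square$

*2.4. The lower estimate.*

**Proposition 2.6.** *There are random variables $r'(W)\ge0$ with $\mathbb E\sum_Wr'(W)<\infty$ such that, for every window $W$ and every power of two $n\le k^2$,*
$$\gamma(W)\log n\le w(W)+2\ell^{2/3}m(W)+h/\ell+n\,r'(W).\tag{2.14}$$

*Proof.* In the units of $W$, call $W$ *$\lambda$-poor* if
$$w(W)<\lambda\gamma(W)-\ell^{2/3}m(W)-1/\ell.$$
This is impossible for $\lambda\le0$. We shall prove, for nonrandom $0<\lambda\le2\ell$, that
$$\Pr(W\text{ is }\lambda\text{-poor})\le e^{\lambda+C\sqrt\ell}\Pr(W\text{ is irregular}).\tag{2.15}$$
Given this, let $r'(W)$ be the sum of $2\ell h/n$ over the powers of two $n\le k^2$ for which $W$ is $(\log n-\ell^{2/3})$-poor. Then (2.14) follows from (2.1), and summability follows from Lemma 2.3(a).

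Write $\sigma=\sigma_1$ and $\Sigma=\Sigma_1$, with $a,b,\varphi$ as in (1.2). Consider the $\mathcal F_\sigma$-measurable event
$$E=\big\{Lw(C_1)<\lambda\gamma(\Sigma)-\ell^{2/3}m(\Sigma)-1/(2\ell)\big\}.$$
If $W$ is regular and $\lambda$-poor, then $E$ occurs, by condition 4, Lemma 2.3(b) and (2.2). So it suffices to show that, conditionally on $E$, the window is irregular with probability at least $e^{-\lambda-C\sqrt\ell}$. From now on we condition on $E$. There $\gamma(\Sigma)\ge1/(4\ell^2)$, and $\gamma(\Sigma)^2\le a,b\le1$.

For $0\le u\le1$ define, by continuity if $\varphi=0$,
$$f(u)=\frac{\sqrt{2\lambda}}{\sin\varphi}\Big(\frac{\sin(\varphi(1-u))}{\sqrt a},\ \frac{\sin(\varphi u)}{\sqrt b}\Big),\qquad z(u)=\int_0^u\Sigma f.$$
Then $f$ and $f'$ are $O(B)$. The addition formula for the sine gives
$$z'(u)=\sqrt{2\lambda}\,\big(\sqrt a\cos(\varphi u),\ \sqrt b\cos(\varphi(1-u))\big),\qquad f^\top\Sigma f=2\lambda,\qquad\int_0^1z_1\,dz_2=\lambda\gamma(\Sigma).$$

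Put $u_t=\Theta_t-\Theta_\sigma$. Let $\rho$ be the minimum of $\sigma_L$ and the first time after $\sigma$ at which $\Delta\Theta_t>L^{-2}$ or $\|\langle M'\rangle(\sigma,t]-u_t\Sigma\|>L^{-2}$. Define
$$N=\int_\sigma^{\cdot\wedge\rho}f(u_-)\cdot dM',\qquad Z=\mathcal E(N)_\rho.$$
We have $|\Delta N|\le B\varepsilon$. The jumps of $\langle M'\rangle$ are at most $4\varepsilon^2$, so (2.4) gives $\langle N\rangle_\rho\le2\lambda+1$. Thus $Z$ is the density of a probability measure $\mathbb Q$.

Put $s=\ell^{-1/2}$. For $|y|\le\frac12$,
$$(1+y)^{1+s}\le1+(1+s)y+\tfrac12s(1+s)(1+2|y|)y^2.$$
Applying this to the jumps of $N$ gives $\mathbb EZ^{1+s}\le\exp\{s(1+s)(\lambda+1)\}$. By Hölder's inequality, an event of $\mathbb Q$-probability at least $1/2$ has probability at least $e^{-\lambda-C\sqrt\ell}$. It is therefore enough to prove that $\mathbb Q(W\text{ is irregular})\ge1/2$.

By Girsanov's theorem, $(\widehat X,\widehat Y)=M'-M'_\sigma-\langle M',N\rangle$ is a $\mathbb Q$-martingale on $[\sigma,\rho]$. Since $1+\Delta N\le2$, the predictable brackets of its components are at most $4a$ and $4b$. Put $x=X-X_\sigma$. By Doob's inequality, with $\mathbb Q$-probability at least $1/2$ we have, throughout $[\sigma,\rho]$,
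$$|\widehat X|\le C\sqrt a,\qquad\Big|\int_\sigma^\cdot x_-1\{|x_-|\le3\sqrt{\ell a}\}\,d\widehat Y\Big|\le C\sqrt\ell\,m(\Sigma).\tag{2.16}$$

Suppose that (2.16) holds and that $W$ is regular. Then $\rho=\sigma_L$ and $u_{\rho-}=1-O(1/L)$. By (2.4), $\langle M',N\rangle=z(u)+O(BL^{-1/2})$ before $\rho$. With Lemma 2.3(b), this gives $|x-z_1(u)|\le C\sqrt a$, and hence $|x|\le3\sqrt{\ell a}$. Integrating over $(\sigma,\rho)$,
$$A(\sigma,\rho-)=\int x_-\,d\widehat Y+\int\big(x_--z_1(u_-)\big)\,d\langle Y',N\rangle+\int z_1(u_-)\,d\langle Y',N\rangle+O(B\varepsilon^2).$$
The first integral is $O(\sqrt\ell\,m(\Sigma))$ by (2.16). So is the second, by the Kunita–Watanabe inequality. The third equals $\lambda\gamma(\Sigma)+O(BL^{-1/2})$ by (2.4).

By the definition of $E$, it follows that $w(W)\ge Lw(C_1)+1/(3\ell)$. As $Lw(C_1)\le2\ell$, this contradicts condition 4 for $w$. Hence (2.16) forces $W$ to be irregular, and (2.15) is proved. $\square$

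*2.5. Proof of Theorem 1.2.* Fix a sample path for which Lemma 2.1(a) and Propositions 2.4 and 2.6 hold for both $(X,Y)$ and $(X,-Y)$, and for which all the associated series converge. Constants may now depend on the path. Write $D^\pm$ and $K^\pm$ for the functionals of the two pairs.

Let $m_k$ be the sum of $m(W)$ over generation $k$. This sequence is nonincreasing. Consider the condition
$$m_k=O(1/\log k).\tag{2.17}$$
We show that (2.17) follows from $K^++K^-<\infty$, that it follows from $D^++D^-<\infty$, and that it implies $D^\pm=K^\pm$. By Lemma 2.1(a), this proves the theorem.

*Step 1.* Suppose that $K^++K^-<\infty$. Then $\Gamma_N((0,T))=O(1/\log\log N)$ for both pairs. At most $3N$ windows of a generation have a deleted point in the interior of their span. Thus the sum of $\gamma(W)$ over generation $k$ is at most $3\Gamma_N((0,T))+3Nh$. Take $N=\lfloor2^{k/2}\rfloor$ and use (2.1) to get (2.17).

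*Step 2.* Suppose that $D^++D^-<\infty$. A span is no longer than its window. So for large $k$ the sum of $w(W)$ over generation $k$ is at most $3(D^++1)$, and similarly for the other pair. Let $n=2^j$. Sum (2.14), for both pairs, over the generations in $[n,2n)$, and divide by $n$. By (2.1),
$$j\,m_{2n}\le C+Cj^{2/3}m_n.$$
The numbers $y_j=jm_{2^j}$ thus satisfy $y_{j+1}\le C+Cj^{-1/3}y_j$. They are bounded, and (2.17) holds.

Assume (2.17) in the remaining steps. We use an elementary fact, proved by grouping terms according to the size of $\log k_i$. If $x_i\ge0$ and $k_i\ge k_*$, then
$$\sum_{k_i\ge k}x_i\le\frac C{\log k}\ \text{ for all }k\ge k_*\quad\Longrightarrow\quad\sum_ix_i(\log k_i)^{2/3}\le C'(\log k_*)^{-1/3}.\tag{2.18}$$

*Step 3: $D^+\le K^+$.* Fix a partition $\lambda$ and a large $k_*$, and let $|\kappa|\to0$. Discard the intervals $(s,t]$ of $\kappa$ containing a point of $\lambda$ or a jump of $\Theta$ larger than $2^{-k_*-1}$. Their number is bounded, so their total contribution to $\sum A^+$ tends to 0.

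For small mesh, each remaining interval $(s_i,t_i]$ has
$$2^{-k_i}\le\Theta_{t_i}-\Theta_{s_i}<2^{1-k_i}$$
for some $k_i\ge k_*$. Assign to it the window of generation $k_i$ whose first third contains $\Theta_{s_i}$. These windows are distinct and have total length at most $3\Theta^*$. We apply (2.5) to each of them. The last two terms sum to a quantity tending to 0 as $k_*\to\infty$.

To treat the second term, let $x_i=m(V(s_i,t_i])$, with $V$ of generation $k_i$. Let $k\ge k_*$. By Lemma 2.3(a), in some generation $k'\in[k/2,k]$ the irregular windows have total length at most $C(\log k)^{20p}/k$. The increments of $V$ decrease with the generation, and $m$ is superadditive. So Lemma 2.3(b) and (2.2) give
$$\sum_{k_i\ge k}x_i\le\sum_{W\text{ of generation }k'}m(V(W))\le m_{k'}+\frac C{\log k}\le\frac{C}{\log k}.$$
Thus (2.18) applies. Letting $k_*\to\infty$, we find that $D^+$ is at most the supremum of $\sum\Lambda$ over the refinements of $\lambda$. Hence $D^+\le K^+$.

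*Step 4: $K^+\le D^+$.* Given $k_*$, choose $\lambda$ so that $\Theta$ increases by less than $2^{-k_*}$ on each of its open intervals. Let $J=(s,t)$ run through the open intervals of a refinement of $\lambda$, and choose any integers $N=N_J\ge3$. Put $\bar J=[\Theta_s,\Theta_{t-})$. Choose $k$ with $2^{-k}\le|\bar J|<2^{1-k}$, and a window $W_J\supset\bar J$ of generation $k$. By superadditivity, $\sum_J\gamma(J)\le m_{k_*}$.

Fix a large $N_0$. The intervals with $N\le N_0$ contribute at most $m_{k_*}\log\log N_0$ to $\sum_J\Gamma_N(J)\log\log N$.

For each other interval let $n$ be the largest power of two with $2^{2n}\le N$. Then $\log\log N\le\log n+2$. For $n\le j<2n$, let $\mathcal W_j$ be the set of descendants of $W_J$ at depth $j$ that lie in $\bar J$. Cutting $J$ at the endpoints of the spans at depth $j$ gives
$$\Gamma_N(J)\log\log N\le2\gamma(J)+\log n\sum_{W\in\mathcal W_j}\gamma(W)+6|\bar J|2^{-n}\log n.$$
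Choose $j$ so that the sum of $r'$ over $\mathcal W_j$ is least. Then $n$ times this sum is at most the sum of $r'$ over all windows contained in $\bar J$.

Apply (2.14) to the chosen windows; this is allowed because their generation is at least $n$. As $J$ varies, these windows are disjoint and have generation at least $k_*$. So their $w$-values sum to at most $D^++o(1)$ as $k_*\to\infty$. The terms $\ell^{2/3}m(W)$ sum to $o(1)$ by (2.17) and (2.18). The terms $h/\ell$ and $nr'(W)$ also sum to $o(1)$.

All these bounds are uniform in the refinement and in the numbers $N_J$. Letting $k_*\to\infty$ and then $N_0\to\infty$ gives $K^+\le D^+$. Steps 3 and 4 apply equally to $(X,-Y)$, and the theorem follows. $\square$

## 3 Pathwise trading strategies and evolutionary systems

Let $\Gamma_N^\circ$ and $K^\circ$ be defined as in Definition 1.1, with $\gamma(J)$ replaced by $\sqrt{[X](J)\,[Y](J)}$. They do not involve $[X,Y]$.

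**Theorem 3.1.** *Let $X$ and $Y$ be semimartingales. For almost every sample path the following are equivalent:*

1. *$S(\kappa)$ has a finite limit as $|\kappa|\to0$;*
2. *$X$ is a trading strategy for $Y$ in the sense of Subsection 1.1;*
3. $K^\circ(X,Y)=0$.

*The limit is then $I_T$. The Riemann–Stieltjes integral of $X$ with respect to $Y$, with arbitrary intermediate points, exists if and only if in addition $X$ and $Y$ have no common jump.*

*Proof.* By (2.1) and superadditivity,
$$\Gamma_N^\pm\le\Gamma_N^\circ,\qquad\Gamma^\circ_{2N}\le\tfrac\pi2(\Gamma_N^++\Gamma_N^-).$$
As in Lemma 2.1(b), it follows that $K^\circ=0$ if and only if $K^+=K^-=0$. Theorem 1.2 now gives the equivalence of 1 and 3.

Under these conditions $D^\pm=0$. So $\sum|A|\to0$, and the gains converge on every $[0,t]$, which gives 2. If 1 fails, then $S$ has no finite limit under refinement. Any nested sequence can then be refined to one along which $S$ has no finite limit, so 2 fails.

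The absence of common jumps is necessary for Riemann–Stieltjes integrability. Suppose that it holds and that $K^\circ=0$. The sums of $\sqrt{[X](J)[Y](J)}$ tend to 0 under refinement, so $[X,Y]=0$. Let $A^*$ be the function (1.1) for the pair $(Y,X)$. Since $K^\circ$ is symmetric, $\sum|A^*|\to0$ too. Integration by parts and (2.3) give, for $s\le z\le t$,
$$(X_z-X_s)(Y_t-Y_s)=A^*(s,z)+A(s,t)-A(z,t).$$
So the choice of intermediate points does not affect the limit. $\square$

Pathwise integrability therefore depends only on $[X]$ and $[Y]$. It is symmetric in $X$ and $Y$, and it survives replacing either process by a stochastic integral of a locally bounded integrand against it. It can often be decided from one numerical sequence.

**Corollary 3.2.** *Put $g_N=\Gamma_N^\circ((0,T))$ and $N_j=2^{2^j}$. For the conditions of Theorem 3.1 it is necessary that $g_N\log\log N\to0$, and it is sufficient that $\sum_jg_{N_j}<\infty$.*

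*Proof.* For a partition into $n$ open intervals $J$ we have $g_{nN}\le\sum_J\Gamma_N^\circ(J)$. Hence $\limsup g_N\log\log N\le K^\circ$.

Next, $\log\log N$ is at most the number of $j\ge0$ with $N_j\le N$. For any integers $N_J\ge3$, superadditivity gives
$$\sum_J\Gamma^\circ_{N_J}(J)\log\log N_J\le\sum_j\min\Big(g_{N_j},\ \sum_J\sqrt{[X](J)[Y](J)}\Big).$$
If $\sum g_{N_j}<\infty$, the right side tends to 0 under refinement, by dominated convergence. $\square$

We turn to the duality between price and return. For $X=Y=R$, the number $\Gamma_N(J)$ is simply $[R](J)$ with the $N-1$ largest squared jumps removed.

**Theorem 3.3.** *Let $R$ be a semimartingale with $R_0=0$ and $\Delta R>-1$, and let $P=\mathcal E(R)$ be its stochastic exponential. Almost surely*
$$\liminf_{|\kappa|\to0}\prod_i(1+R_{t_i}-R_{t_{i-1}})=P_T\,e^{-K(R,R)}.\tag{3.1}$$
*The pair $(P,R)$ is an evolutionary system on $[0,T]$ if and only if $K(R,R)=0$ almost surely.*

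*Proof.* Put $s_2(\kappa)=\sum(R_{t_i}-R_{t_{i-1}})^2=R_T^2-2S(\kappa)$. Since $K(R,-R)=0$ and $s_2\ge0$, Theorem 1.2 gives
$$\limsup s_2(\kappa)=[R]_T+2K(R,R),\tag{3.2}$$
whether or not this is finite.

Let $\psi(x)=\log(1+x)-x+x^2/2$, which is $O(|x|^3)$ near 0. Semimartingale paths have finite $p$-variation for every $p>2$ (Lépingle, 1976). Hence $\sum_i\psi(R_{t_i}-R_{t_{i-1}})\to\sum_t\psi(\Delta R_t)$ as $|\kappa|\to0$. The logarithm of the product therefore equals
$$\log P_T-\tfrac12\big(s_2(\kappa)-[R]_T\big)+o(1).$$
This proves (3.1). The lower limit is the same under refinement, so it is attained along a nested sequence with dense union. Thus an evolutionary system must have $K(R,R)=0$.

Conversely, let $K(R,R)=0$. Then $[R]^c=0$, since $\Gamma_N\ge[R]^c$. By (3.2) the paths have finite 2-variation, and their local 2-variation is $\sum(\Delta R)^2$. Propositions 2.6 and 2.10 of Norvaiša (2000) state that a càdlàg return with these properties and with jumps greater than $-1$ forms an evolutionary system with the price $e^{R}\prod(1+\Delta R)e^{-\Delta R}$. This price is $P$. $\square$

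For Lévy processes $K$ can be computed.

**Proposition 3.4.** *Let $M=(X,Y)$ be a Lévy process with Gaussian covariance $\Sigma^c$ and Lévy measure $\nu$. Put $\Sigma(\delta)=\Sigma^c+\int_{|z|\le\delta}zz^\top\nu(dz)$. Almost surely*
$$K(X,Y)=T\limsup_{\delta\downarrow0}\gamma(\Sigma(\delta))\log\log(1/\delta).$$
*In particular, the conditions of Theorem 3.1 hold if and only if*
$$\sqrt{\Sigma_{11}(\delta)\Sigma_{22}(\delta)}\,\log\log(1/\delta)\to0.$$

*Proof.* Let $Q_j$ be $[M]$ with the jumps satisfying $|\Delta M|^2>2^{-j}$ deleted. Put $g_j=\gamma(\Sigma(2^{-j/2}))$. By monotonicity, the upper limit in the statement equals $\vartheta=\limsup g_j\log j$.

The martingale $Q_j(t)-t\Sigma(2^{-j/2})$ has jumps and variance rate $O(2^{-j})$. By Bernstein's inequality, its oscillation on a dyadic interval of length $2^{-k}$, for $j=k+d$, exceeds $2^{-k-d/4}$ with probability at most $C\exp(-c2^{d/2})$. The Borel–Cantelli lemma and (2.2) give, almost surely for all large $k$,
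$$\big|\gamma(Q_{k+d}(J))-|J|g_{k+d}\big|\le C2^{-k-d/8}\quad\text{whenever }|J|\le2^{-k},\ 2^d\ge k^4.\tag{3.3}$$
In the same way, $\gamma(Q_k((0,T)))\le Tg_k+C2^{-k/16}$.

Cutting a fixed interval $J$ into $N=\lfloor2^{k/2}\rfloor$ pieces leaves at least $2^k|J|-N-2$ dyadic intervals of length $2^{-k}$ intact. By (3.3) with $d=k$, we get $\Gamma_N(J)\ge|J|g_{2k}-C2^{-k/8}$. Hence $\Lambda(J)\ge|J|\vartheta$, and $K\ge T\vartheta$.

Now let $\vartheta<\infty$. For an open interval $J$ define $k=k(J)$ by
$$2^{-k-1}<|J|+\operatorname{tr}[M](J)\le2^{-k}.$$
Under refinement, $\min_Jk(J)\to\infty$.

Suppose that $N\ge2k^4$, and put $d=\lfloor\log_2N\rfloor$. Fewer than $N$ jumps in $J$ have $|\Delta M|^2>2^{-k-d}$. Deleting them and using (3.3) gives, uniformly in $N$,
$$\Gamma_N(J)\log\log N\le|J|\vartheta+o(2^{-k}).$$

If $N<2k^4$, then $\Gamma_N(J)\log\log N\le C\gamma(J)(\log k)^{2/3}$. Moreover,
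$$\sum_{k(J)\ge k}\gamma(J)\le\gamma(Q_k((0,T)))\le C/\log k.$$
By (2.18), these terms sum to $o(1)$. Thus $K\le T\vartheta$. The last assertion follows from (2.1). $\square$

## 4 Implications and conclusions

For semimartingales, the question whether stochastic integration is really needed has a path-by-path answer in terms of the brackets. When $K^\circ=0$, every way of refining the trading dates gives the Itô gain. Otherwise the sums are unbounded, or (1.3) gives the exact amounts by which the choice of dates can lower and raise the gain. Formula (3.1) does the same for the loss in a compounded return. The extreme partitions use hindsight, since sums along stopping times with vanishing mesh converge to $I_T$ in probability.

The borderline is a property of the pair, and it lies well beyond the range of Young's theorem of 1936. For example, take a Lévy process without Gaussian part and with Lévy density $|y|^{-3}(\log1/|y|)^{-2}$ near 0. It has infinite $p$-variation for every $p<2$. Nevertheless, by Proposition 3.4, it is Riemann–Stieltjes integrable against Brownian motion, and as a return with jumps greater than $-1$ it generates an evolutionary system.

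Two restrictions should be noted. First, the finiteness condition in Theorem 1.2 cannot be dropped from (1.3). If $X=Y$ is a Brownian motion, then $K(X,Y)=\infty$ and $K(X,-Y)=0$. Yet $\limsup S(\kappa)=I_T+T/2$, because the quadratic sums of a continuous function can be made arbitrarily small. Second, the proof uses the semimartingale property of both processes. General adapted strategies, and returns such as fractional Brownian motion, are not covered.
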